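\documentclass[11pt,oneside,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptions}{Assumptions}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Gn}{{\mathcal G_n}}
\newcommand{\Td}{{\mathbb T_d}}
\newcommand{\rot}{{\textup{o}}}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf\large\uppercase{Level-set percolation of the Gaussian free field
on finite expanders: a short proof of the phase transition}}
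\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ab\"acherli and \v Cern\'y proved that the level sets of the zero-average
Gaussian free field on locally tree-like $d$-regular expanders undergo a
phase transition at the critical level $h_\star$ of the $d$-regular tree. We
give a short proof of both halves of their result, based on approximating
the Green function in operator norm by a kernel of fixed finite range. For
$h>h_\star$, a union bound over families of separated paths shows that
component sizes have a uniform exponential tail, so that all components are
at most logarithmic. For $h<h_\star$, a direct sprinkling argument produces
the giant component, known from later work of \v Cern\'y, and with it the
mesoscopic components of the original statement. The radius up to which the
graphs are almost tree-like may diverge arbitrarily slowly.
\end{abstract}

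\section{Introduction}

The subject of this article is the percolation phase transition for level
sets of the zero-average Gaussian free field on large $d$-regular graphs,
$d\ge3$, such as expanders of large girth and typical random regular graphs.
This transition was established by Ab\"acherli and \v Cern\'y in
\cite{AC2}. Our aim is to prove it by an elementary argument, which involves
no exploration process, no conditional distributions of the zero-average
field and no coupling with the field on the tree.

Level sets of the free field have been studied on $\mathbb Z^d$ in, among
many other works, \cite{BLM,RS,DGRS}. On regular trees, Sznitman \cite{Szn}
characterised the critical level in spectral terms, and \cite{AC1} described
the components on both sides of it. Level-set percolation of the
zero-average field was first considered on tori in \cite{Aba}. The class of
graphs treated in \cite{AC2} comes from the study of the vacant set of random
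walk in \cite{CTW}.

Let us specify the setting. Throughout, $d\ge3$ is fixed and
$(\Gn)_{n\ge1}$ is a sequence of simple graphs with the following
properties.

\begin{assumptions}
There are $\beta>0$ and integers $N_n\to\infty$, $\ell_n\to\infty$ such that
for every $n\ge1$
\begin{flalign}
\quad\bullet&\ \text{$\Gn$ is a connected $d$-regular graph on $N_n$
vertices,}&\label{A0}\\
\quad\bullet&\ \text{no ball of radius $\ell_n$ in $\Gn$ contains more than
one cycle,}&\label{A1}\\
\quad\bullet&\ \text{all non-zero eigenvalues of $I-P$ are at least
$\beta$.}&\label{A2}
\end{flalign}
\end{assumptions}

\noindent Here $P$ is the transition matrix of simple random walk on $\Gn$.
The assumptions of \cite{AC2} are the special case
$\ell_n=\lfloor\alpha\log_{d-1}N_n\rfloor$ with $\alpha>0$.

Write $\Pi$ for the matrix with all entries equal to $1/N_n$. The
zero-average Gaussian free field $\Psi=(\Psi(x))_{x\in\Gn}$ is the centred
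Gaussian field whose covariance matrix is the zero-average Green function
\begin{equation}\label{defG}
G\coloneqq\int_0^\infty\big(e^{-t(I-P)}-\Pi\big)\,dt .
\end{equation}
For $h\in\mathbb R$, let $\CC_x^h$ be the connected component of $x$ in the
level set $\{\Psi\ge h\}\coloneqq\{y\in\Gn\mid\Psi(y)\ge h\}$; it is empty
if $\Psi(x)<h$. Let $\CC^h_{\max}$ and $\CC^h_{\sec}$ be the largest and the
second largest component of this set.

The location of the transition is determined by the free field $\varphi$ on
the $d$-regular tree $\Td$ with root $\rot$. This is the centred Gaussian
field whose covariance is the Green function of simple random walk,
\begin{equation}\label{defg}
g(x,y)=\frac{d-1}{d-2}\,(d-1)^{-\dist(x,y)},\qquad x,y\in\Td .
\end{equation}
With $\CC_\rot^{\Td,h}$ the component of the root in $\{\varphi\ge h\}$, we
put
\begin{equation}\label{defhstar}
\eta(h)\coloneqq\PP\big[|\CC_\rot^{\Td,h}|=\infty\big],\qquad
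h_\star\coloneqq\inf\{h\in\mathbb R\mid\eta(h)=0\}.
\end{equation}

We prove two statements. The first (Theorem~\ref{thm:sub} in
Section~\ref{s:sub}) is that
\begin{equation}\label{res1}
\parbox{12cm}{for $h>h_\star$, the size of $\CC_x^h$ has an exponential tail,
uniformly in $x$ and in large $n$; hence $|\CC^h_{\max}|=O(\ln N_n)$ outside
an event whose probability is smaller than any prescribed negative power of
$N_n$.}
\end{equation}
The second (Theorem~\ref{thm:super} in Section~\ref{s:super}) is that
\begin{equation}\label{res2}
\parbox{12cm}{for $h<h_\star$, with probability tending to one,
$\CC^h_{\max}$ has $(\eta(h)+o(1))N_n$ vertices; hence a positive fraction
of the vertices lies in components of size at least $N_n^c$, for any $c<1$.}
\end{equation}
These contain the two main results of \cite{AC2}, Theorems 4.1 and 5.1
there, in their full quantitative form.

The giant component in \eqref{res2} is not new. It was obtained by
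\v Cern\'y \cite{Cer}, and for random regular graphs under the annealed law
by Conchon-Kerjan \cite{Con}. We prove it because this turns out to be easier
than proving the existence of mesoscopic components by local arguments. For
the subcritical phase on the present class of graphs we know of no proof
other than that of \cite{AC2}. Goswami and Pal \cite{GP1,GP2} treat general
expanders, but for level sets on the metric graph, a different model whose
critical level is zero.

We turn to the method. Both proofs start from the expansion of the Green
function in powers of the lazy random walk, which underlies the
decompositions of the field in \cite{DGRS} and \cite{Cer}. We truncate it
after a \emph{fixed} number $R$ of steps and use the result only as an
inequality between quadratic forms (Proposition~\ref{p:approx}). By the
spectral gap, the error is small in operator norm. It is therefore under
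control on sets of any size and shape.

In the subcritical phase, \cite{AC2} explores a component vertex by vertex.
This requires precise estimates on the conditional law of $\Psi$, a bound
from \cite{CTW} on the number of exceptional steps, and conditional
exponential moments from \cite{AC1}. We observe instead that a large
connected set contains proportionally many paths of a fixed length
$L\gg R$, which are at distance at least $R$ from each other and are arranged
in a tree pattern. Up to factors subexponential in $L$, each path can be
placed in $(d-1)^L$ ways. A comparison of Gaussian densities shows that the
paths lie in the level set with nearly the same exponential cost as
independent paths in $\Td$. For $h>h_\star$ this cost exceeds the entropy, and
a union bound finishes the proof. Counting separated but loosely connected
subfamilies is a device familiar from the algorithmic local lemma
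\cite{Beck,Alon}.

In the supercritical phase we follow the sprinkling scheme of Alon,
Benjamini and Stacey \cite{ABS}. As in \cite{DGRS,Cer,GP2}, the independence
it needs comes from splitting white noise off the field and conditioning on
the rest. In \cite{Cer} large components are constructed for the field with
the noise removed, which calls for a study of robust components of a
multi-type branching process. We keep the noise and reveal, besides the rest
of the field, only which vertices lie above a slightly higher level. The
vertices then remain conditionally independent and no component is
destroyed. Moreover, components of large constant size suffice as seeds, and
these are supplied by convergence in distribution on finite balls.

The only result on the free field that we quote is Sznitman's criterion
\eqref{szn} on the tree, which is also an input of \cite{AC2}. No result of
\cite{AC1,AC2,Cer,CTW} is used.

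Section~\ref{s:notation} fixes notation and contains two lemmas on the tree.
Section~\ref{s:local} gives the finite-range approximation and a law of large
numbers. Sections~\ref{s:sub} and~\ref{s:super} prove \eqref{res1} and
\eqref{res2}, and can be read independently of each other.

\section{Notation and preliminary results}\label{s:notation}

We usually write $N$ for $N_n$. In both $\Gn$ and $\Td$, $\dist$ is the graph
distance and $B(x,r)$ is the closed ball of radius $r$ around $x$, viewed as
an induced subgraph. Note that $|B(x,r)|\le d^{r+1}$. A path is a sequence of
vertices in which consecutive terms are neighbours, and its length is its
number of steps. It is \emph{non-backtracking} if no step reverses the
preceding one, and \emph{self-avoiding} if its vertices are distinct.

For symmetric matrices, or bounded self-adjoint operators on $\ell^2(\Td)$,
$S\preceq S'$ means that $S'-S$ is positive semidefinite. We write $S_A$ for
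the principal submatrix of $S$ indexed by $A$. The order $\preceq$ passes to
principal submatrices, and if $0\preceq S\preceq\eps I$, then all entries of
$S$ are at most $\eps$ in absolute value.

\subsection{The free field on the regular tree}

For $x\in\Td\setminus\{\rot\}$ let $\overline x$ be the parent of $x$. By
comparing covariances with \eqref{defg}, one sees that $\varphi$ can be
generated by
\begin{equation}\label{rec}
\varphi(\rot)\sim\nu\coloneqq\mathcal N\big(0,\tfrac{d-1}{d-2}\big),\qquad
\varphi(x)=\tfrac1{d-1}\varphi(\overline x)+Y_x\quad\text{for }x\ne\rot,
\end{equation}
where the $Y_x$ are independent copies of
$Y\sim\mathcal N(0,\frac d{d-1})$, independent of $\varphi(\rot)$. Along a
geodesic, $\varphi$ is thus a stationary Markov chain with transition
operator $\MM f(a)\coloneqq\EE[f(\frac a{d-1}+Y)]$, a contraction of
$L^2(\nu)$. Let $\chi$ denote multiplication by $\one_{[h,\infty)}$ and set
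\[
\lambda_h\coloneqq(d-1)\,\|\chi\MM\chi\|_{L^2(\nu)\to L^2(\nu)}\in(0,d-1].
\]
By \cite{Szn}, Propositions 3.1 and 3.3 (where the field is normalised
differently by a constant factor), $h_\star$ is finite and
\begin{equation}\label{szn}
\lambda_h<1\quad\text{for every }h>h_\star .
\end{equation}

Our first lemma bounds the probability that a geodesic lies in the level set
apart from a few prescribed vertices.

\begin{lemma}\label{l:path}
Let $u_1,\dots,u_L$, $L\ge2$, be the consecutive vertices of a geodesic in
$\Td$, and let $J\subseteq\{1,\dots,L\}$ omit at most $D$ indices. Then for
all $h\in\mathbb R$
\[
\PP\big[\varphi(u_i)\ge h\text{ for all }i\in J\big]
\le\Big(\frac{\lambda_h}{d-1}\Big)^{L-1-2D}.
\]
\end{lemma}

\begin{proof}
Let $\chi_i=\chi$ for $i\in J$ and $\chi_i=I$ otherwise. Since
$\chi_i^2=\chi_i$, the probability equals
\[
\big\langle1,(\chi_1\MM\chi_2)(\chi_2\MM\chi_3)\cdots
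(\chi_{L-1}\MM\chi_L)1\big\rangle_{L^2(\nu)}.
\]
All $L-1$ factors are contractions, and all but at most $2D$ of them equal
$\chi\MM\chi$.
\end{proof}

The second lemma leaves room for sprinkling. Continuity of $\eta$ away from
$h_\star$ is proved in \cite{AC1}. We only need one side of it, which has a
quick proof.

\begin{lemma}\label{l:cont}
If $h<h_\star$, then $\lim_{t\downarrow h}\eta(t)=\eta(h)>0$.
\end{lemma}

\begin{proof}
Fix $h'\in(h,h_\star)$, so that $\eta(h)\ge\eta(h')>0$. For $x\ne\rot$ let
$F_x$ be the event that $\varphi\ge h'$ on some infinite path which starts
at $x$ and always steps away from the root. By \eqref{rec},
$f(a)\coloneqq\PP[F_x\mid\varphi(x)=a]$ is non-decreasing in $a$ and does
not depend on $x$. As $\eta(h')>0$, it is not identically zero. Hence
$\MM f(a)\ge\MM f(h)>0$ for all $a\ge h$.

Let $F\coloneqq\bigcup_{t>h}\{|\CC_\rot^{\Td,t}|=\infty\}$ and let $\FF_k$
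be generated by the field on $B(\rot,k)$. On the $\FF_k$-measurable event
that $\CC_\rot^{\Td,h}$ has a vertex at distance $k$ from $\rot$, choose a
child $x$ of such a vertex in an $\FF_k$-measurable way. Almost surely
$\varphi$ never takes the value $h$, so its minimum on the geodesic from
$\rot$ to $\overline x$ exceeds $h$, and $F_x$ implies $F$. Therefore, on
$\{|\CC_\rot^{\Td,h}|=\infty\}$, almost surely
$\PP[F\mid\FF_k]\ge\MM f(h)$ for all $k$. By L\'evy's zero-one law
$\PP[F\mid\FF_k]\to\one_F$ almost surely, so
$\eta(h)\le\PP[F]=\lim_{t\downarrow h}\eta(t)$. The opposite inequality is
clear.
\end{proof}

\subsection{The Green functions as operators}

The matrix $\Pi$ is the orthogonal projection onto the constant functions.
By \eqref{defG}, $G$ vanishes on the constants and equals $(I-P)^{-1}$ on
their orthogonal complement. On this complement the spectrum of $P$ lies in
$[-1,1-\beta]$, by \eqref{A0} and \eqref{A2}.

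The transition operator $P_{\mathbb T}$ of simple random walk on $\Td$ has
norm $2\sqrt{d-1}/d<1$ on $\ell^2(\Td)$, see \cite{Kes}, and $g$ is the
kernel of $(I-P_{\mathbb T})^{-1}$. Decreasing $\beta$ if necessary, we
assume from now on that $\beta\le1-2\sqrt{d-1}/d$. Then the spectrum of
$P_{\mathbb T}$ also lies in $[-1,1-\beta]$.

\section{The local picture through a finite-range kernel}\label{s:local}

In this section we approximate $G$ and $g$ by the same polynomial in the
respective transition operators. For an integer $R\ge1$ set
\begin{gather*}
f_R(t)\coloneqq\frac12\sum_{j=0}^{R-1}\Big(\frac{1+t}2\Big)^j,\qquad
\eps_R\coloneqq\frac1\beta\Big(1-\frac\beta2\Big)^R,\\
Q\coloneqq f_R(P),\qquad Q_{\mathbb T}\coloneqq f_R(P_{\mathbb T}),\qquad
\Gamma\coloneqq G+\tfrac R2\,\Pi .
\end{gather*}
Both $Q(x,y)$ and $Q_{\mathbb T}(x,y)$ vanish when $\dist(x,y)\ge R$, and by
symmetry $Q_{\mathbb T}(x,y)=w(\dist(x,y))$ for some function $w$. The matrix
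$\Gamma$ is the covariance of $\Psi+\xi$, where
$\xi\sim\mathcal N(0,\frac R{2N})$ is a single random variable independent
of $\Psi$.

\begin{proposition}\label{p:approx}
For all $n\ge1$ and $R\ge1$,
\begin{equation}\label{order}
\tfrac12I\preceq Q\preceq\Gamma\preceq Q+\eps_RI
\qquad\text{and}\qquad
\tfrac12I\preceq Q_{\mathbb T}\preceq g\preceq Q_{\mathbb T}+\eps_RI .
\end{equation}
Furthermore, for $x,y\in\Gn$,
\begin{equation}\label{cover}
Q(x,y)=\sum_{\omega}w(|\omega|),
\end{equation}
where $\omega$ runs over the non-backtracking paths from $x$ to $y$ whose
length $|\omega|$ is less than $R$.
\end{proposition}

\begin{proof}
We have $f_R\ge\frac12$ on $[-1,1]$, $f_R(1)=\frac R2$, and
\[
\frac1{1-t}-f_R(t)=\frac1{1-t}\Big(\frac{1+t}2\Big)^R\in[0,\eps_R]
\quad\text{for }t\in[-1,1-\beta].
\]
So \eqref{order} follows from the spectral theorem; on the constants, $Q$
and $\Gamma$ agree.

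For \eqref{cover}, identify the vertices of $\Td$ with the non-backtracking
paths in $\Gn$ starting at $x$, the root being the path of length zero.
Sending a path to its endpoint maps simple random walk on $\Td$ to simple
random walk on $\Gn$. Thus $P^j(x,y)$ is the sum of
$P_{\mathbb T}^j(\rot,\omega)$ over the paths $\omega$ ending at $y$, and
\eqref{cover} follows by linearity.
\end{proof}

As a first application we count the vertices in components of at least a
given size. For $h\in\mathbb R$ and an integer $k\ge1$ let
\[
V^h_k\coloneqq\{x\in\Gn\mid|\CC_x^h|\ge k\},\qquad
\eta_k(h)\coloneqq\PP\big[|\CC_\rot^{\Td,h}|\ge k\big].
\]

\begin{lemma}\label{l:lln}
For fixed $h$ and $k$, $|V_k^h|/N_n\to\eta_k(h)$ in probability as
$n\to\infty$.
\end{lemma}

\begin{proof}
Fix $r$, let $\ell_n>r$, and let $X$ be the set of $x$ for which $B(x,r)$
contains a cycle. For any $y$, all vertices of $X\cap B(y,\ell_n-r)$ are
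within distance $r$ of a fixed vertex on the only cycle of $B(y,\ell_n)$, so
there are at most $d^{r+1}$ of them. Summing over $y$ gives
\[
|X|\min\{N,\ell_n-r\}\le\sum_{x\in X}|B(x,\ell_n-r)|\le d^{r+1}N,
\]
that is, $|X|=o(N)$. Consequently, if $r_n\to\infty$ slowly enough, all but
$o(N^2)$ pairs $(x,x')$ are such that $B(x,r_n)$ and $B(x',r_n)$ are
disjoint trees.

Take one such pair for each large $n$ and identify both $B(x,k)$ and
$B(x',k)$ with $B(\rot,k)\subseteq\Td$. Once $r_n\ge k+R$, \eqref{cover}
shows that the restriction of $Q$ to $B(x,k)\cup B(x',k)$ is block diagonal,
with both blocks equal to $(Q_{\mathbb T})_{B(\rot,k)}$. By \eqref{order},
the entries of $G-Q$ and of $g-Q_{\mathbb T}$ are at most
$\eps_R+\frac R{2N}$ in absolute value. Letting $n\to\infty$ and then
$R\to\infty$, we see that the restrictions of $\Psi$ to the two balls
converge jointly in law to two independent copies of $\varphi$ on
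$B(\rot,k)$.

The event $\{x\in V_k^h\}$ is determined by $\{\Psi\ge h\}\cap B(x,k)$, and
the limiting variables have no atom at $h$. Hence
$\PP[x\in V_k^h]\to\eta_k(h)$ and $\PP[x,x'\in V_k^h]\to\eta_k(h)^2$. The
convergence is uniform over the pairs, since their choice was arbitrary. So
the mean of $|V_k^h|/N$ tends to $\eta_k(h)$ and its variance tends to zero.
\end{proof}

\section{Logarithmic components in the subcritical phase}\label{s:sub}

This section is devoted to the following precise form of \eqref{res1}.

\begin{theorem}\label{thm:sub}
Let $h>h_\star$. There are $b,\rho>0$, depending only on $d$, $\beta$ and
$h$, such that whenever $\ell_n\ge\rho$,
\begin{equation}\label{tail}
\PP\big[|\CC_x^h|\ge k\big]\le6e^{-k/b}
\quad\text{for all $x\in\Gn$ and all real $k>0$.}
\end{equation}
In particular, for every $\kappa>0$ there are
$c_{h,\kappa},K_{h,\kappa}>0$ such that for all $n\ge1$
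\begin{equation}\label{logbound}
\PP\big[|\CC_{\max}^h|\ge K_{h,\kappa}\ln N_n\big]
\le c_{h,\kappa}N_n^{-\kappa}.
\end{equation}
\end{theorem}

The proof is a union bound. Lemma~\ref{l:skeleton} finds, in every large
connected set, a family of separated paths from a short list of candidates.
Proposition~\ref{p:cost} bounds the probability that a given candidate lies
in the level set.

We first choose the parameters. Fix $h'\in(h_\star,h)$ and write
$\lambda\coloneqq\lambda_{h'}$, so that $\lambda<1$ by \eqref{szn}. Fix $R$
so large that $\theta\coloneqq1+2\eps_R$ satisfies
\begin{equation}\label{theta}
\theta\lambda<1\qquad\text{and}\qquad h/\sqrt\theta\ge h',
\end{equation}
and put $D\coloneqq d^{R+1}$. Then fix an integer $L>2D+1$ so large that
\begin{equation}\label{choiceL}
4LD\Big(\frac{d-1}\lambda\Big)^{2D+1}(\theta\lambda)^L\le e^{-1}.
\end{equation}
Set $\rho\coloneqq L+R$ and $b\coloneqq Ld^{L+R+1}$, and assume that
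$\ell_n\ge\rho$.

A \emph{segment} is a self-avoiding path in $\Gn$ with $L$ vertices. An
\emph{$m$-skeleton at $x$} is a set of $m$ segments that can be listed as
$\gamma_1,\dots,\gamma_m$ in such a way that, for every $j$, the distance to
$\{x\}\cup\gamma_1\cup\dots\cup\gamma_{j-1}$ equals $R$ for the first vertex
of $\gamma_j$ and is at least $R$ for its other vertices.

\begin{lemma}\label{l:skeleton}
Let $x\in\Gn$ and $m\ge1$.
\begin{enumerate}
\item[\textup{(i)}] Every connected set $C\ni x$ with $|C|>bm$ contains an
$m$-skeleton at $x$.
\item[\textup{(ii)}] There are at most $\big(4LD(d-1)^L\big)^m$
$m$-skeletons at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\gamma_1,\dots,\gamma_{j-1}\subseteq C$ have been found,
where $1\le j\le m$, and let
$S\coloneqq\{x\}\cup\gamma_1\cup\dots\cup\gamma_{j-1}$. As $|S|\le mL$, at
most $bm$ vertices are within distance $L+R$ of $S$. So there is $y\in C$
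with $\dist(y,S)>L+R$. Take a self-avoiding path in $C$ from $x$ to $y$, and
let $z$ be its last vertex with $\dist(z,S)\le R$. Then $\dist(z,S)=R$, and
the path makes more than $L$ steps after $z$. Its $L$ consecutive vertices
beginning with $z$ can serve as $\gamma_j$.

(ii) Assign to each $\gamma_j$ a parent among
$x,\gamma_1,\dots,\gamma_{j-1}$ which is at distance $R$ from the first
vertex of $\gamma_j$. This arranges the skeleton as a rooted tree with $m$
edges and root $x$. There are at most $4^m$ rooted plane trees with $m$
edges. Given its parent, a segment has at most $LD$ possible first vertices
and then at most $d(d-1)^{L-2}\le(d-1)^L$ continuations.
\end{proof}

The next lemma is the only place in this section where cycles have to be
considered.

\begin{lemma}\label{l:cycle}
For every segment $\gamma=(v_1,\dots,v_L)$ there is a set
$J\subseteq\{1,\dots,L\}$, omitting at most $D$ indices, such that
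$Q(v_i,v_j)=w(|i-j|)$ for all $i,j\in J$.
\end{lemma}

\begin{proof}
The ball $B(v_1,L+R)$ contains $\gamma$ and every path of length less than
$R$ that starts on $\gamma$. If this ball is a tree, let $J=\{1,\dots,L\}$.
Otherwise it has exactly one cycle, by \eqref{A1}. Since $\gamma$ is
self-avoiding, some edge of this cycle is not an edge of $\gamma$. Delete
this edge, let $z$ be one of its endpoints, and let
$J\coloneqq\{i\mid v_i\notin B(z,R)\}$.

In both cases we have a tree containing $\gamma$ and all paths of length less
than $R$ that start at some $v_i$, $i\in J$. The only non-backtracking path
from $v_i$ to $v_j$ in this tree is the one along $\gamma$. The claim follows
from \eqref{cover}, because $w$ vanishes on $[R,\infty)$.
\end{proof}

\begin{proposition}\label{p:cost}
If the segments $\gamma_1,\dots,\gamma_m$ are at distance at least $R$ from
each other, then
\[
\PP\big[\Psi\ge h\text{ on }\gamma_1\cup\dots\cup\gamma_m\big]\le2q^m,
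\qquad\text{where }
q\coloneqq\theta^L\Big(\frac\lambda{d-1}\Big)^{L-1-2D}.
\]
\end{proposition}

\begin{proof}
In each segment keep only the vertices selected by Lemma~\ref{l:cycle}, and
let $A$ be the set of all vertices kept. Define a centred Gaussian vector
$(\zeta(v))_{v\in A}$ as follows. For each segment take an independent copy
of $(\varphi(u_1),\dots,\varphi(u_L))$, where $u_1,\dots,u_L$ is a geodesic
in $\Td$, and keep the coordinates with the selected indices. Let $\Sigma$ be
the covariance matrix of $\zeta$.

The matrix $\Sigma$ is block diagonal and its blocks are principal
submatrices of $g$. Since the segments are separated, $Q_A$ is block diagonal
too. By Lemma~\ref{l:cycle}, its blocks are the corresponding submatrices of
$Q_{\mathbb T}$. So \eqref{order} shows that $\Gamma_A$ and $\Sigma$ both lie
between $Q_A$ and $Q_A+\eps_RI\preceq\theta Q_A$, and therefore
\begin{equation}\label{sandwich}
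0\prec\Gamma_A\preceq\theta\Sigma\preceq\theta^2\,\Gamma_A .
\end{equation}
It follows that $\Gamma_A^{-1}\succeq(\theta\Sigma)^{-1}$ and
$\det(\theta\Sigma)\le\theta^{2|A|}\det\Gamma_A$. Hence the density of
$\mathcal N(0,\Gamma_A)$ is everywhere at most $\theta^{|A|}$ times that of
$\mathcal N(0,\theta\Sigma)$. Recall that $\Gamma$ is the covariance of
$\Psi+\xi$, where $\xi$ is independent of $\Psi$ and
$\PP[\xi\ge0]=\frac12$. We obtain
\[
\tfrac12\,\PP[\Psi\ge h\text{ on }A]
\le\PP[\Psi+\xi\ge h\text{ on }A]
\le\theta^{|A|}\,\PP\big[\sqrt\theta\,\zeta\ge h\text{ on }A\big]
\overset{\eqref{theta}}{\le}\theta^{mL}\,\PP[\zeta\ge h'\text{ on }A].
\]
The last probability factorises over the segments, and Lemma~\ref{l:path}
applies to each factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
By Lemma~\ref{l:skeleton} and Proposition~\ref{p:cost}, for every $m\ge1$,
\[
\PP\big[|\CC_x^h|>bm\big]\le2\big(4LD(d-1)^Lq\big)^m
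\overset{\eqref{choiceL}}{\le}2e^{-m}.
\]
The bound $2e^{-m}$ is trivial for $m=0$. Taking $m=\lceil k/b\rceil-1$ gives
\eqref{tail}. A union bound over $x$ then yields \eqref{logbound} with
$K_{h,\kappa}=(1+\kappa)b$ and $c_{h,\kappa}=6$, provided $\ell_n\ge\rho$.
The finitely many remaining $n$ are covered by enlarging $c_{h,\kappa}$. If
$\ell_n=\lfloor\alpha\log_{d-1}N_n\rfloor$, these $n$ satisfy
$N_n\le(d-1)^{\rho/\alpha}$, so that $c_{h,\kappa}$ depends only on $d$,
$\alpha$, $\beta$, $h$ and $\kappa$.
\end{proof}

\section{The giant component in the supercritical phase}\label{s:super}

It remains to prove \eqref{res2}. The result of \cite{AC2} is phrased in
terms of the forward percolation probability $\eta^+(h)$. This is the
probability that $\CC_\rot^{\Td,h}$ has infinitely many vertices outside one
fixed branch of $\Td$ at the root. All we need to know is that
$\eta^+(h)\le\eta(h)$.

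\begin{theorem}\label{thm:super}
Let $h<h_\star$. Then, as $n\to\infty$,
\begin{equation}\label{giant}
|\CC^h_{\max}|/N_n\to\eta(h)>0\quad\text{and}\quad
|\CC^h_{\sec}|/N_n\to0\quad\text{in probability.}
\end{equation}
In particular, for every $c\in(0,1)$,
\begin{equation}\label{meso}
\lim_{n\to\infty}\PP\Big[\sum_{x\in\Gn}\one_{\{|\CC_x^h|\ge N_n^c\}}
\ge\frac{\eta^+(h)}2\,N_n\Big]=1 .
\end{equation}
\end{theorem}

By Lemmas~\ref{l:cont} and~\ref{l:lln}, about $\eta(h)N$ vertices lie in
components of large constant size at a level slightly above $h$. We show that
most of these merge when the level is lowered. The geometric ingredient is
the following standard consequence of expansion, as used in \cite{ABS}.

\begin{lemma}\label{l:menger}
Let $\eps\in(0,1)$ and $a\coloneqq\beta\eps^2/2$. Any two disjoint sets
$A,A'\subseteq\Gn$ with at least $\eps N$ vertices each are joined by at
least $aN$ vertex-disjoint paths.
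\end{lemma}

\begin{proof}
By Menger's theorem it suffices to show that $|S|\ge aN$ for every set $S$ of
vertices that meets all paths from $A$ to $A'$. Since $a\le\eps/2$, we may
suppose that $|S|\le\eps N/2$. Let $H$ be the set of vertices that can be
reached from $A\setminus S$ by a path avoiding $S$. Then $|H|\ge\eps N/2$,
and $N-|H|\ge\eps N$ because $H\cap A'=\emptyset$. Every edge leaving $H$
ends in $S$, so there are at most $d|S|$ such edges. By \eqref{A2},
\[
|S|\ge\langle\one_H,(I-P)\one_H\rangle
\ge\beta\,\frac{|H|(N-|H|)}N\ge aN .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
We apply \eqref{order} with $R=1$. Then $Q=\frac12I$, and so
$0\preceq\Gamma-\frac12I\preceq\beta^{-1}I$. On a suitable probability space
we can therefore write
\begin{equation}\label{noise}
\Phi\coloneqq\Psi+\xi=U+Z,
\end{equation}
where $\xi\sim\mathcal N(0,\frac1{2N})$, the $Z(x)$ are independent
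$\mathcal N(0,\frac12)$ variables, and $U$ is a centred Gaussian field,
independent of $Z$, with $\EE[U(x)^2]\le1/\beta$ for all $x$.

Fix $\eps\in(0,\eta(h)/3)$ and let $a$ be as in Lemma~\ref{l:menger}. By
Lemma~\ref{l:cont} there is $s>0$ with $\eta(h+3s)>\eta(h)-\eps$. Choose $M$
with $3/(a\beta M^2)\le\eps$, and set
\[
p\coloneqq\min_{|u|\le M}\PP\big[h+s\le u+Z(x)<h+2s\big]>0,\qquad
\delta\coloneqq\frac a3\,p^{3/a}.
\]
Finally, fix an integer $k\ge1/\delta$. None of these constants depends on
$n$.

\smallskip
\emph{Step 1: the seeds.} Let $W$ be the union of those components of
$\{\Phi\ge h+2s\}$ that have at least $k$ vertices. With probability tending
to one $|\xi|\le s$, and then
\begin{equation}\label{incl}
V_k^{h+3s}\subseteq W\qquad\text{and}\qquad
\{\Phi\ge h+s\}\subseteq\{\Psi\ge h\}.
\end{equation}
Since $\eta_k(h+3s)\ge\eta(h+3s)$, Lemma~\ref{l:lln} shows that, with
probability tending to one,
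\begin{equation}\label{Wlarge}
|W|\ge(\eta(h)-\eps)N\ge2\eps N .
\end{equation}
Let $X\coloneqq\{x\in\Gn\mid|U(x)|>M\}$. As $\EE|X|\le N/(\beta M^2)$,
Markov's inequality gives $\PP[|X|>aN/3]\le\eps$.

\smallskip
\emph{Step 2: sprinkling.} Let $\FF$ be the $\sigma$-algebra generated by
the field $U$ and the \emph{set} $\{\Phi\ge h+2s\}$. Both $W$ and $X$ are
$\FF$-measurable. Given $\FF$, the variables $Z(x)$ are still independent,
each being conditioned to lie on a given side of $h+2s-U(x)$. Whichever side
this is,
\begin{equation}\label{sprinkle}
\PP[\Phi(x)\ge h+s\mid\FF]\ge p\quad\text{for }x\notin X .
\end{equation}

A \emph{split} is a partition $W=A\cup A'$ into two unions of components of
$\{\Phi\ge h+2s\}$ with $|A|,|A'|\ge\eps N$. There are at most $2^{N/k}$
splits. Call a split \emph{bridged} if some path in $\{\Phi\ge h+s\}$ joins
$A$ to $A'$.

Condition on $\FF$, suppose that $|X|\le aN/3$, and consider one split. Among
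the disjoint paths given by Lemma~\ref{l:menger}, at most $aN/3$ meet $X$ and
at most $aN/3$ have more than $3/a$ vertices. At least $aN/3$ paths remain.
By \eqref{sprinkle}, they lie in $\{\Phi\ge h+s\}$ independently, each with
probability at least $p^{3/a}$. So the split fails to be bridged with
conditional probability at most $(1-p^{3/a})^{aN/3}\le e^{-\delta N}$. Hence
\begin{equation}\label{bridged}
\PP[\text{some split is not bridged}]
\le\eps+2^{N/k}e^{-\delta N}=\eps+o(1).
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Suppose that \eqref{incl} and \eqref{Wlarge} hold
and that all splits are bridged. Partition $W$ into classes by intersecting
it with the components of $\{\Phi\ge h+s\}$. No union of classes has
cardinality in $[\eps N,|W|-\eps N]$, for it would define a split that is not
bridged. If we add up the sizes of the classes one at a time, the total must
therefore jump over this interval, so some class has more than $|W|-2\eps N$
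vertices. By \eqref{incl} this class lies in one component of
$\{\Psi\ge h\}$. We have shown that, for all small $\eps>0$,
\begin{equation}\label{lower}
\liminf_{n\to\infty}
\PP\big[|\CC_{\max}^h|\ge(\eta(h)-3\eps)N\big]\ge1-\eps .
\end{equation}
On the other hand, $|\CC^h_{\max}|+|\CC^h_{\sec}|\le|V_j^h|+2j$ for every
$j\ge1$, and $\eta_j(h)\downarrow\eta(h)$ as $j\to\infty$. So by
Lemma~\ref{l:lln}, $|\CC^h_{\max}|+|\CC^h_{\sec}|\le(\eta(h)+\eps)N$ with
probability tending to one. Since $\eps$ is arbitrary, this and
\eqref{lower} prove \eqref{giant}.

Finally, \eqref{giant} implies that
$|\CC_{\max}^h|\ge\max\{N^c,\eta(h)N/2\}$ with probability tending to one.
On this event the sum in \eqref{meso} is at least
$|\CC_{\max}^h|\ge\eta^+(h)N/2$.
\end{proof}

\begin{remark}
The argument says nothing about the level $h=h_\star$, and for $h<h_\star$ it
bounds the second largest component only by $o(N_n)$. Logarithmic bounds on
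this component are known for random regular graphs \cite{Con} and for level
sets on the metric graph \cite{GP2}. We do not know whether such a bound
holds for the present model under \eqref{A0}--\eqref{A2} alone.
\end{remark}

\end{document}
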